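# Optimal ROC Performance in a Realistic Model of Heart Rate Variability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the area $A$ under the receiver-operating-characteristic (ROC) curve can approach unity, over all possible measures, in the fractal-Gaussian-noise jittered integrate-and-fire model of the heartbeat. For $N$ beats with small beat-to-beat variation, and with slow changes of heart rate that need not be small, the optimum is $1-A=e^{-NB_*+o(N)}$. The exponent $B_*$ is an explicit spectral integral, and a measure computable in linear time attains it. The standard measures fall short. The interbeat-interval standard deviation always has exponent zero. For classes that differ only in amplitude, the wavelet-coefficient standard deviation at scale 5 achieves at most $B_*/32$, and its exponent is zero when the range of heart rates is wide enough.

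PACS number(s): 87.10.+e, 87.80.+s, 87.90.+y

***Introduction.***— The intervals between human heartbeats fluctuate with a power-law spectrum, about a rate that drifts through the day. Many statistics of this sequence have been proposed as markers of cardiac disease.

Thurner, Feurstein, and Teich [1] compared three of them by ROC analysis. On long records, the wavelet-coefficient standard deviation $\sigma_{\rm wav}(m=5)$ outperformed the interval standard deviation $\sigma_{\rm int}$ and the spectral scaling exponent $\delta$. They also found that a fractal-Gaussian-noise jittered integrate-and-fire (FGNJIF) model reproduces many features of both normal and heart-failure records. The comparison was later extended to six [2] and sixteen [3] measures, while Amaral et al. [4] argued in favor of scaling exponents. Each of these studies ranks a finite list of measures empirically. None says how well the best possible measure could do.

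Theory supplies parts of an answer. The ideal ROC area is related to the Bhattacharyya distance [5]. Error exponents are classical for stationary Gaussian sequences [6], and are known for Gauss–Markov signals sampled at independent random times [7]. Blockwise Gaussian likelihoods are standard for locally stationary series [8]. Interval statistics of integrate-and-fire models have been calculated in quasistatic and weak-noise approximations [9], and variability measures have been corrected for mean heart rate [10]. We use ideas from all of this work. It does not give the optimal exponent for the heartbeat model, in which the data are first-passage times of a long-memory process, so that the signal chooses its own sampling times.

In this Letter we find that exponent, construct a measure that attains it, and bound the exponents of the standard measures. To our knowledge these are the first such results for this model. They are analytical, and no data or simulations are reported.

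***Generating the heartbeat sequence.***— Fix a range $0<\tau_-<\tau_+$ of admissible intervals. The rate is
$$R(t)=\lambda+\sigma_\lambda\xi+X(t).$$
Here $\xi$ is standard normal, and $\sigma_\lambda>0$ describes the spread of baseline rates among subjects. The independent process $X$ is centered, stationary, and Gaussian, with variance $\int S\,d\Omega/2\pi$ and spectrum
$$S(\Omega)=\varepsilon^2s(\max\{|\Omega|,\Omega_L\}),\qquad s(\Omega)=a|\Omega|^{-\alpha}w(\Omega),\qquad 1<\alpha<2 .$$
The band edge $w$ is even, continuous, compactly supported, and nonincreasing in $|\Omega|$. It satisfies $w(0)=1$ and is positive for $|\Omega|\le\pi/\tau_-$.

Starting from $t_0=0$, the primary beat $t_k$ is the first time at which $\int_{t_{k-1}}^{t_k}R\,dt=1$. The observed intervals are
$$\tau_k=(t_k-t_{k-1})(1+\varepsilon\kappa\zeta_k),\qquad k=1,\dots,N. \tag{1}$$
The $\zeta_k$ are independent standard normals, truncated so that the last factor lies in $[1/2,3/2]$. The jitter is $J=\varepsilon\kappa$, and $\kappa=0$ is allowed. Equation (1) follows the definition of the FGNJIF in [11]. The wording of [1] suggests jitter of the event times instead, but its tabulated simulations agree with (1) [12].

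The two classes $c=0,1$ have their own fixed values of $a,\alpha,\kappa,\lambda,\sigma_\lambda$. We let
$$N\to\infty,\qquad\varepsilon\to0,\qquad\Omega_L\to0,\qquad \ln(1/\varepsilon\Omega_L)=o(N), \tag{2}$$
with no other relation among the three. The variance of $X$ is of order $\varepsilon^2\Omega_L^{1-\alpha}$ and need not tend to zero, so the model cannot be linearized about a single heart rate.

Write $\langle\cdot\rangle=(2\pi)^{-1}\int_{-\pi}^{\pi}\cdot\,d\omega$, $\omega_l=\omega+2\pi l$, and $\operatorname{sinc}z=\sin z/z$. Define
$$f(\omega;\tau)=\kappa^2+\tau\sum_{l\in\mathbb Z}s(\omega_l/\tau)\operatorname{sinc}^2(\omega_l/2),\qquad F(\omega;\tau)=4\sin^2(\omega/2)f(\omega;\tau). \tag{3}$$
Where the intervals are near $\tau$, $\varepsilon^2f$ is the local spectrum of their relative fluctuations, and $\varepsilon^2F$ is that of the increments of those fluctuations. The function $F$ is continuous, and $f$ lies between a positive constant and $C|\omega|^{-\alpha}$.

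***Using ROC analysis to find the best measure.***— Let $\mathcal D$ be the set of records whose intervals all lie in $[\tau_-,\tau_+]$. Draw one record from each class independently, conditioned on $\mathcal D$. A measure $M$ is any real function of the record, and its ROC area satisfies
$$1-A=P(M^{(1)}<M^{(0)})+\tfrac12P(M^{(1)}=M^{(0)}).$$
We say that $M$ has *exponent at most* $b$ if $1-A\ge e^{-Nb-o(N)}$ for both $M$ and $-M$. Put
$$D(x,y)=\ln\frac{x+y}{2\sqrt{xy}},\qquad B(\tau)=\big\langle D(f_0,f_1)\big\rangle,\qquad B_*=\min_{\tau_-\le\tau\le\tau_+}B(\tau). \tag{4}$$
Then $B_*>0$ whenever the classes differ in $a$, $\alpha$, or $\kappa$.

The proposed measure is built as follows.

1. Form $x_k=\varepsilon^{-1}\ln(\tau_{k+1}/\tau_k)$.
2. Group these into blocks $x_b$ of $n$ consecutive entries, separated by gaps of $\lceil\sqrt n\rceil$ entries. Let $\tau^b$ be the first interval in block $b$.
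3. Discard blocks with $\|x_b\|^2>1/\varepsilon$, and sum over the rest:

$$L=\sum_b\ell(x_b;\tau^b),\qquad \ell(x;\tau)=\ln\frac{\mathcal N(x;T_1+\mu I)}{\mathcal N(x;T_0+\mu I)}. \tag{5}$$

Here $\mathcal N(x;\Sigma)$ is the centered Gaussian density and $\mu>0$. Also $T_c=T_n(F_c(\cdot\,;\tau))$, where $T_n(F)$ is the $n\times n$ Toeplitz matrix of Fourier coefficients of $F$. Thus $L$ combines all scales and judges each block at its own heart rate. For fixed $n$ its cost is linear in $N$.

**Theorem 1.** *Every measure has exponent at most $B_*$. For each $\eta>0$ there are $\mu$ and $n$ for which $L$ satisfies $1-A\le e^{-N(B_*-\eta)+o(N)}$. The optimal ROC area therefore obeys*
$$1-A_{\rm opt}=e^{-NB_*+o(N)}. \tag{6}$$

Let $\psi_m(\omega)$ be the frequency response of the level-$m$ filter of an orthonormal Daubechies wavelet, with $\langle|\psi_m|^2\rangle=1$. Set $v_c(\tau)=\tau^2\langle|\psi_m|^2f_c\rangle$.

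**Theorem 2.** *With all minima taken over $[\tau_-,\tau_+]$:*

*(a) $\sigma_{\rm wav}(m)$ has exponent at most $2^{-m}\min_{\tau,\tau'}D(v_0(\tau),v_1(\tau'))$.*

*(b) $\sigma_{\rm int}$ has exponent zero.*

*(c) Let $\mathcal B\subset[-\pi,\pi]$ be a symmetric finite union of intervals. Any measure that depends only on the discrete Fourier coefficients of $(\tau_k)$ in $\mathcal B$ has exponent at most $\min_\tau\langle 1_{\mathcal B}D(f_0,f_1)\rangle$.*

Part (c) covers $\delta$ and the spectral band powers, when they are computed from the periodogram of the record. Such measures are strictly suboptimal if the two spectra differ outside the band at a minimizer of $B$.

As an example, let the classes differ by a factor of two in the amplitudes of both rate noise and jitter, so that $f_0=4f_1$. Then $B_*=\ln(5/4)\approx0.22$ per beat. By (a), $\sigma_{\rm wav}(5)$ achieves at most $B_*/32$, so it asymptotically needs at least 32 times as many beats as $L$ for the same accuracy. Moreover, (3) shows that $v_c(\tau)/\tau^2$ is nondecreasing. If $\tau_+\ge2\tau_-$, the ranges of $v_0$ and $v_1$ therefore meet, and the exponent of $\sigma_{\rm wav}(m)$ is zero at every scale. Wavelets remove additive trends, but the heart rate also multiplies the fluctuations, and that effect survives the transform.

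***Controlling the covariances.***— We use two facts repeatedly. Matrix norms are operator norms.

First, Szegő's theorem [13] states that $n^{-1}\ln\det T_n(F)$ decreases to $\langle\ln F\rangle$ when $F\ge0$ is continuous and $\ln F$ is integrable. Since $\langle\ln4\sin^2(\omega/2)\rangle=0$, we have $\langle\ln F\rangle=\langle\ln f\rangle$. The bounds on $f$ make these integrals continuous in $\tau$. By Dini's theorem, the limits $n\to\infty$ and $\mu\to0$ below are uniform in $\tau$.

Second, integrate a stationary process against box or tent functions, built on nodes whose spacings are bounded above and below. These functions have bounded overlap, so the covariance matrix has norm at most $C$ times the supremum of the spectral density. If that density is smooth and compactly supported, the entries depend continuously on the nodes and decay at least as the inverse cube of the separation. Bounding norms by row sums gives two conclusions, uniformly in the size of the matrix:

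- **(i)** If all spacings are $\tau+o(1)$, the matrix is within $o(1)$ of the Toeplitz matrix for spacing $\tau$.
- **(ii)** The part of the matrix that couples groups separated by growing gaps tends to zero in norm.

By uniform approximation, both conclusions extend to continuous, compactly supported densities. They apply to $V=R'/\varepsilon$, whose density tends uniformly to $\Omega^2s(\Omega)$ because $\alpha<2$.

Let $I_k=[t_{k-1},t_k]$, and let $y_k=1/|I_k|$. The firing rule says that $y_k$ is the average of $R$ over $I_k$. Hence, exactly,
$$y_{k+1}-y_k=\varepsilon\int\Lambda_kV\,dt, \tag{7}$$
where $\Lambda_k$ is the tent that rises from 0 to 1 across $I_k$ and falls back across $I_{k+1}$. On a uniform grid of spacing $\tau$, the tent has Fourier transform of modulus $\tau\operatorname{sinc}^2(\Omega\tau/2)$. The sequence
$$\hat x_k=-\tau\int\Lambda_kV\,dt+\kappa(\zeta_{k+1}-\zeta_k), \tag{8}$$
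with untruncated $\zeta$, therefore has spectrum $F(\omega;\tau)+o(1)$.

***Attaining the optimal ROC area.***— The beat times depend on $V$, so $x$ is not Gaussian. We get around this by summing over a small family of deterministic grids. In this section $C$ does not depend on $n$ or $\mu$, and $o(\cdot)$ refers to (2) at fixed $n,\mu$. Truncation raises the joint density of $\zeta$ by at most $e^{o(N)}$, so upper bounds may be computed with Gaussian $\zeta$.

*Step 1: bounded energy.* On $\mathcal D$ the primary intervals lie in $[2\tau_-/3,2\tau_+]$. Let $e_b$ be $\int V^2dt+\sum\zeta_k^2$, taken over the beats of block $b$ and a time span of length $Cn$ covering them. The spans have bounded overlap, so
$$\sum_be_b\le CW,\qquad W=\int_{-CN}^{CN}V^2dt+\|\zeta\|^2 .$$
This quadratic form has bounded eigenvalues and trace $O(N)$. We can therefore fix $\Gamma$ so that $P_c(W>\Gamma N)\le e^{-(B_*+1)N}$ for both classes. We now work on $\mathcal D\cap\{W\le\Gamma N\}$.

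By (7), $\|x_b\|^2\le Ce_b$, so only $O(\varepsilon N)$ blocks are discarded. Only $O(\varepsilon^{3/2}N)$ blocks have $e_b>\varepsilon^{-3/2}$. Each of these contributes $O(1/\varepsilon)$ to $L$, for a total of $o(N)$. Call a block *regular* if it is retained and $e_b\le\varepsilon^{-3/2}$. All but $o(N)$ blocks are regular.

*Step 2: replacing the beats by a grid.* In a regular block, (7) shows that every primary and observed interval equals $\tau^b+O(n\varepsilon^{1/4})$. Round $\tau^b$, and the primary starting time of each block, to grids of mesh $n^{-2}$. Define $\hat x_b$ by (8), using the rounded start and the rounded spacing $\hat\tau^b$. The nodes move by at most $C/n+o(1)$. Expanding the logarithm in $x_k$ gives
$$\|x_b-\hat x_b\|\le(C/n+o(1))\sqrt{e_b}.$$
Since $F$ is uniformly continuous,
$$|L-\hat L|\le r_nN+o(N),\qquad \hat L=\sum_{b\ \rm regular}\ell(\hat x_b;\hat\tau^b).$$
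Here and below, $r_n$ denotes a quantity that tends to zero as $n\to\infty$ at fixed $\mu,\Gamma$.

A *pattern* lists the rounded starts, the rounded spacings, and the set of regular blocks. Successive starts differ by $O(n)$, so at most $(Cn^5)^{N/n}=e^{r_nN}$ patterns can occur.

*Step 3: a Gaussian integral for each pattern.* Fix a pattern that can occur. The vector $\hat x$ is now Gaussian. By (ii) and (8), its covariance $\Sigma$ under class 0 is within $r_n+o(1)$ of $\bigoplus_bT_0$.

Up to a deterministic term, $\hat L/2$ equals $\hat x^{\mathsf T}K\hat x/2$, where
$$K=\tfrac12\bigoplus_b\big[(T_0+\mu I)^{-1}-(T_1+\mu I)^{-1}\big].$$
The expectation of $e^{\hat x^{\mathsf T}K\hat x/2}$ is $\det(I-\Sigma^{1/2}K\Sigma^{1/2})^{-1/2}$. Along the segment from $\Sigma$ to $\bigoplus_b T_0$ we have $\Sigma^{1/2}K\Sigma^{1/2}\le I/2$. Differentiating the log-determinant along this segment shows that replacing $\Sigma$ by $\bigoplus_b T_0$ costs at most a factor $e^{r_nN+o(N)}$.

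The expectation now factors over blocks. Use
$$\mathcal N(x;T_0)\le\Big[\frac{\det(T_0+\mu I)}{\det T_0}\Big]^{1/2}\mathcal N(x;T_0+\mu I)$$
and integrate. Each block contributes at most
$$\Big[\frac{\det(T_0+\mu I)}{\det T_0}\Big]^{1/2}\,
\frac{[\det(T_0+\mu I)\det(T_1+\mu I)]^{1/4}}{[\det(\frac12T_0+\frac12T_1+\mu I)]^{1/2}} .$$
By Szegő's theorem, $n^{-1}$ times the logarithm of this expression tends to $-B(\hat\tau^b)/2$ as $n\to\infty$ and then $\mu\to0$. Choosing $\mu$ small and then $n$ large, and summing over patterns, gives
$$E_0\big[e^{L/2};\ \mathcal D,\ W\le\Gamma N\big]\le e^{-N(B_*-\eta)/2+o(N)}. \tag{9}$$
The same bound holds for $e^{-L/2}$ under class 1.

The indicator of $L^{(1)}\le L^{(0)}$ is at most $e^{(L^{(0)}-L^{(1)})/2}$. Hence
$$(1-A)\,P_0(\mathcal D)P_1(\mathcal D)\le e^{-N(B_*-\eta)+o(N)}+2e^{-(B_*+1)N}.$$
We show below that $P_c(\mathcal D)=e^{-o(N)}$, which completes the claim about $L$.

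***Bounding the probability of a record.***— To limit all other measures, we show that the law of the full nonlinear model dominates a Gaussian law.

Fix a class and $\tau\in(\tau_-,\tau_+)$. Put
$$u_k=\frac{\tau_k/\tau-1}{\varepsilon},\qquad \Upsilon=\min\{\varepsilon^{-1/2},N^{1/4}\},\qquad U_\Gamma=\{\|u\|_\infty\le\Gamma\Upsilon,\ \|u\|^2\le\Gamma N\}.$$
For fixed $\Gamma$, eventually $U_\Gamma\subset\mathcal D$.

Choose an even, smooth, compactly supported $s^-$ with $0\le s^-\le s$, positive on $|\Omega|\le\pi/\tau_-$. Eventually $\varepsilon^2s^-\le S$. Let $f^-$ be (3) with $s^-$ in place of $s$. Given $\eta>0$, take $s^-$ so close to $s$ that $\langle\ln(f/f^-)\rangle\le\eta$ when $\kappa=0$, and hence for every $\kappa$. Let $q$ be the centered Gaussian density whose covariance $G$ is circulant, with eigenvalues $f^-(2\pi l/N;\tau)$.

**Lemma.** *For each fixed $\Gamma$, the law of $u$ on $U_\Gamma$ dominates the density $e^{-\eta N-o(N)}q(u)$.*

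*Proof.* Suppose first that $\kappa=0$. For a prescribed record $u\in U_\Gamma$, let $\bar R_k$ be the average of $R$ over the now deterministic interval $I_k$. Let $\Sigma$ be the covariance of $\bar R$, and $\varphi$ its Gaussian density.

Define $H_{jk}=\tau^2y_jy_k\int_{I_j}\int_{I_k}c^-(t-t')\,dt\,dt'$, where $c^-$ is the covariance function of $s^-$. By (i), $H$ is within $o(1)$ of $T_N(f^-)$, so it is uniformly positive. Since $\Sigma\ge(\varepsilon/\tau)^2H$, the matrix $\Sigma$ is nonsingular.

*Counting solutions.* If $R>0$ on $[0,t_N]$ and $\int_{I_k}R=1$ for all $k$, then the $t_k$ are the beats. These equations have a triangular Jacobian with determinant $\prod_kR(t_k)$.

The weighted Rice formula [14] applies to the zeros of a smooth nondegenerate Gaussian field. It gives their expected weighted number as the integral of the field's density at zero, times the conditional mean of the weight multiplied by the absolute Jacobian. In the variables $y_k$, it shows that the record has density at least
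$$\varphi(y)\,E\Big[1_{\{R>0\text{ on }[0,t_N]\}}\prod_k\tau_kR(t_k)\ \Big|\ \bar R=y\Big]. \tag{10}$$

*A trial path.* Put $u'_k=u_k/(1+\varepsilon u_k)$ and $z=H^{-1}u'$, and define
$$h(t)=\frac1\tau-\varepsilon\tau\sum_kz_ky_k\int_{I_k}c^-(t-t')\,dt' .$$
Its average over $I_k$ is exactly $y_k$.

Jaffard's lemma [15] states that an invertible matrix with inverse-cube decay off the diagonal has an inverse with the same decay. Applied to a direct sum, it gives uniform constants. Thus $\|z\|_\infty=O(\Upsilon)$, and $h'=O(\sqrt\varepsilon)$.

Since $\varepsilon^2s^-\le S$, the squared Cameron–Martin norm $\chi^2$ of $h-\lambda$ satisfies
$$\chi^2\le u'^{\mathsf T}H^{-1}u'+\frac{(1/\tau-\lambda)^2}{\sigma_\lambda^2}=u^{\mathsf T}G^{-1}u+o(N). \tag{11}$$
To verify the equality, put $z_0=G^{-1}u$. This is $O(\Upsilon)$ entrywise, because $1/f^-$ has summable Fourier coefficients. The two quadratic forms differ by
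$$(z+z_0)^{\mathsf T}(u'-u)+z^{\mathsf T}(G-H)z_0 .$$
Now $\|u'-u\|=o(\sqrt N)$ and $\|H-T_N(f^-)\|=o(1)$, and the entries of $G-T_N(f^-)$ have bounded absolute sum. The difference is therefore $o(N)+O(\Upsilon^2)=o(N)$.

*Fluctuations about the path.* Let $R^\perp$ be the centered part of $R$ given $\bar R$. Let $\mathcal E$ be the event that $|(R^\perp)'|\le\sqrt\varepsilon$ on $[0,t_N]$.

The first two derivatives of $R^\perp$ have standard deviation $O(\varepsilon)$. By Markov's inequality, the condition defining $\mathcal E$ holds on each $I_k$ with probability $1-O(\sqrt\varepsilon)$. The Gaussian correlation inequality [16] says that symmetric convex sets are positively correlated under a centered Gaussian law. Hence $P(\mathcal E)=e^{-o(N)}$.

For paths in $h+\mathcal E$, we have $\tau_kR(t)=1+O(\sqrt\varepsilon)$ throughout each $I_k$. Such paths are positive, and the product in (10) is $e^{o(N)}$.

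Let $\chi_0^2$ be the squared Cameron–Martin norm of the conditional mean of $R-\lambda$, so that $\varphi(y)=\det(2\pi\Sigma)^{-1/2}e^{-\chi_0^2/2}$. The Cameron–Martin formula, Jensen's inequality, and the symmetry of $\mathcal E$ give $h+\mathcal E$ conditional probability at least $P(\mathcal E)e^{-(\chi^2-\chi_0^2)/2}$. Thus (10) is at least
$$\det(2\pi\Sigma)^{-1/2}\,e^{-\chi^2/2-o(N)}. \tag{12}$$

*The determinant.* Passing to successive differences gives $\det\Sigma\le\operatorname{Var}(\bar R_1)\det\operatorname{Cov}(\Delta\bar R)$. By (2), $\ln[\operatorname{Var}(\bar R_1)/\varepsilon^2]=o(N)$. By (7) and (i),
$$\operatorname{Cov}(\Delta\bar R)\le(\varepsilon/\tau)^2\big[T_{N-1}(F)+o(1)I\big].$$
Szegő's theorem then gives $\det\Sigma\le(\varepsilon/\tau)^{2N}e^{N\langle\ln f\rangle+o(N)}$.

The Jacobian from $y$ to $u$ is $(\varepsilon/\tau)^Ne^{o(N)}$, and $\det G=e^{N\langle\ln f^-\rangle+o(N)}$. Together with (11) and (12), this proves the lemma for $\kappa=0$.

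*Adding the jitter.* Let $u^0$ describe the primary record. Given $u^0$, the $u_k$ are independent truncated Gaussians with means $u^0_k$ and scale parameters $\kappa(1+\varepsilon u_k^0)$. For $u\in U_\Gamma$ and $u^0\in U_{\Gamma'}$, their joint density is at least $e^{-o(N)}\mathcal N(u-u^0;\kappa^2I)$.

Integrating against the bound already proved gives $e^{-\eta N-o(N)}q(u)\,\Pi(U_{\Gamma'})$. Here $\Pi$ is the law of $u^0$ given $u$ in the additive Gaussian model. Its mean is $(I-\kappa^2G^{-1})u$, which lies in $U_{C\Gamma}$, and its covariance is at most $\kappa^2I$.

By [16], the fluctuation about this mean is at most $\Upsilon$ in every coordinate with probability $e^{-o(N)}$. Its squared norm exceeds $CN$ with probability at most $e^{-N}$. So $\Pi(U_{\Gamma'})=e^{-o(N)}$ for large fixed $\Gamma'$. ∎

***Bounding the ROC area of any measure.***— Let $Q$ be a centered Gaussian law for $u$, with covariance between fixed positive multiples of $I$. Suppose its Kullback–Leibler divergence from $q_c$ is $Nd+o(N)$. Let $\mathcal G$ be an event that imposes two kinds of condition:

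- $O(N)$ linear forms of bounded variance are at most $\Upsilon$ in modulus, and this forces $\|u\|_\infty\le2\Upsilon$.
- Finitely many quadratic forms with bounded matrices are within $\eta N$ of their means. These include $\ln(Q/q_c)$, and they force $\|u\|^2=O(N)$.

The first kind holds with probability $e^{-o(N)}$, by [16]. The second fails with probability exponentially small in $N$. Thus $Q(\mathcal G)=e^{-o(N)}$, and the lemma gives
$$P_c(\,\cdot\cap\mathcal D)\ge e^{-N(d+2\eta)-o(N)}\,Q(\,\cdot\mid\mathcal G). \tag{13}$$
Taking $Q=q_c$ and letting $\eta\to0$ proves $P_c(\mathcal D)=e^{-o(N)}$. Conditioning on $\mathcal D$ only increases the left side of (13).

*Spectral measures and arbitrary measures.* Use the same $\tau$ for both classes. Let $Q_c$ have circulant covariance, with spectrum
$$\tilde f=\frac{2f_0^-f_1^-}{f_0^-+f_1^-}\ \text{ on }\mathcal B,\qquad f_c^-\ \text{ off }\mathcal B .$$
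Then $d_c=\frac12\langle1_{\mathcal B}[\tilde f/f_c^--1-\ln(\tilde f/f_c^-)]\rangle$, and so
$$d_0+d_1=\langle1_{\mathcal B}D(f_0^-,f_1^-)\rangle .$$

The components of $u$ inside and outside the band are independent under $Q_c$. Impose the conditions of $\mathcal G$ on the two components separately. Both log-likelihood ratios depend only on the component inside the band, and we impose both of them for both classes.

That component then has the same conditional law in the two classes, so any measure depending only on it has ROC area $1/2$ under these laws. By (13),
$$1-A\ge\tfrac12e^{-N(d_0+d_1+4\eta)-o(N)} .$$
Letting $\eta\to0$ and minimizing over $\tau$ proves Theorem 2(c). The choice $\mathcal B=[-\pi,\pi]$ covers every measure and completes Theorem 1.

*The wavelet measure.* Use $\tau$ for class 0 and $\tau'$ for class 1. Let $\Psi$ produce the $\nu=2^{-m}N+O(1)$ wavelet coefficients at level $m$. Its rows are orthonormal and annihilate constants.

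Obtain $Q_c$ from $q_c$ by multiplying the covariance of $\Psi u$ by a constant $\gamma_c>0$, keeping the conditional law of $u$ given $\Psi u$. The new covariance lies between $\min(1,\gamma_c)G$ and $\max(1,\gamma_c)G$, and
$$d_c=2^{-m-1}(\gamma_c-1-\ln\gamma_c).$$

Include $N$ times the sample variance of $\Psi u$ among the quadratic forms defining $\mathcal G$. On $\mathcal G$, $\sigma_{\rm wav}^2/\varepsilon^2$ is then arbitrarily close to $\gamma_cv_c$, provided $\eta$ is small and $s^-$ is close to $s$.

Choose $\gamma_0v_0$ and $\gamma_1v_1$ just on opposite sides of $2v_0v_1/(v_0+v_1)$, in the order that misranks the subjects. Then $d_0+d_1$ is arbitrarily close to $2^{-m}D(v_0(\tau),v_1(\tau'))$, and (13) proves Theorem 2(a).

The same argument with $\tau'=\tau$ applies if $\sigma_{\rm wav}$ is divided by a positive continuous function of the mean interval. Such a correction therefore cannot remove the factor $2^{-m}$.

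*The interval standard deviation.* Take $Q_c=q_c$, so that $d_c=0$, and include the sample variance of $u$ in the conditions of $\mathcal G$. There $\sigma_{\rm int}^2/\varepsilon^2$ is close to $\tau^2\langle f_c^-\rangle$.

Since $\alpha>1$, we have $\langle f_c\rangle=\infty$. Either $\langle f_0^-\rangle$ or $\langle f_1^-\rangle$ can thus be made the larger by bringing its $s^-$ closer to $s$. Both rankings have probability at least $e^{-4\eta N-o(N)}$, for every $\eta>0$. This proves Theorem 2(b). ∎

Finally, Theorem 1 extends to classes that each contain finitely many types of subject, in fixed proportions. Let $\mathcal L_{ci}$ be the product of the block densities in (5) for type $i$ of class $c$, and use
$$L=\ln\Big(\sum_j\mathcal L_{1j}\Big/\sum_i\mathcal L_{0i}\Big).$$
For each $i$ we have $e^{L/2}\le\sum_j(\mathcal L_{1j}/\mathcal L_{0i})^{1/2}$, and symmetrically for $e^{-L/2}$, so (9) applies pair by pair. The converse applies to any single pair. The optimal exponent is therefore the smallest $B_*$ among pairs of types drawn from opposite classes.

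These results describe the model in the limit (2), with known class parameters. They do not determine the subexponential factor in (6), and they do not contradict the empirical rankings in [1–3]. Real populations vary continuously, and the model fits the interval histograms only imperfectly [2]. Whether $L$, with estimated spectra, also outperforms $\sigma_{\rm wav}$ on clinical recordings remains to be tested.

---

[1] S. Thurner, M. C. Feurstein, and M. C. Teich, arXiv:chao-dyn/9806022 (1998).

[2] S. Thurner, M. C. Feurstein, S. B. Lowen, and M. C. Teich, Phys. Rev. Lett. **81**, 5688 (1998).

[3] M. C. Teich, S. B. Lowen, B. M. Jost, K. Vibe-Rheymer, and C. Heneghan, arXiv:physics/0008016 (2000).

[4] L. A. N. Amaral, A. L. Goldberger, P. Ch. Ivanov, and H. E. Stanley, Phys. Rev. Lett. **81**, 2388 (1998).

[5] H. H. Barrett, C. K. Abbey, and E. Clarkson, J. Opt. Soc. Am. A **15**, 1520 (1998).

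[6] D. Kazakos and P. Papantoni-Kazakos, IEEE Trans. Autom. Control **25**, 950 (1980).

[7] W. Hachem, E. Moulines, and F. Roueff, arXiv:0909.4484 (2009).

[8] R. Dahlhaus, Ann. Statist. **25**, 1 (1997); K. Sakiyama and M. Taniguchi, J. Multivariate Anal. **90**, 282 (2004).

[9] J. W. Middleton, M. J. Chacron, B. Lindner, and A. Longtin, Phys. Rev. E **68**, 021920 (2003); T. Schwalger, F. Droste, and B. Lindner, J. Comput. Neurosci. **39**, 29 (2015).

[10] R. Bailón et al., IEEE Trans. Biomed. Eng. **58**, 642 (2011); G. E. Billman, Front. Physiol. **4**, 222 (2013).

[11] S. Thurner, S. B. Lowen, M. C. Feurstein, C. Heneghan, H. G. Feichtinger, and M. C. Teich, Fractals **5**, 565 (1997), Sec. 4.3.

[12] Suppose jitter adds $J^2b_m$ to $\sigma^2_{\rm wav}(m)$, and let $\rho(J)=\sigma_{\rm wav}^2(3)/\sigma_{\rm wav}^2(1)=4^{\alpha(1\le m\le3)}$. Then $[\rho(0)-\rho(J)]/[\rho(J)-b_3/b_1]$ is proportional to $J^2$. Equation (1) gives $b_3/b_1=1$. Calibrating on the slopes 2.07 and 1.28 listed in Table 1 of [1] for $J=0$ and $0.01$ predicts 0.17 and 0.05 at $J=0.05$ and $0.10$. That table lists 0.16 and 0.04. Event-time jitter, with the Haar wavelet, gives $b_3/b_1=1/4$ and would predict $-0.39$ and $-0.79$.

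[13] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (Univ. of California Press, Berkeley, 1958).

[14] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, Hoboken, 2009), Theorem 6.4 and Proposition 6.5. The weight must be lower semicontinuous, as the indicator in (10) is.

[15] S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461 (1990).

[16] T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).
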